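# Destroying saturation while preserving presaturation at successors of singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Eskew showed that if κ = μ⁺ with μ regular and $\mu^{<\mu}=\mu$, then a cardinal-preserving forcing destroys all saturated ideals on κ while preserving presaturation. They asked whether this can be done when μ is singular. We show that it can, assuming GCH and the weak square $\square^*_\mu$. For regular μ we destroy the saturated normal ideals on every $\wp_\kappa(\lambda)$ at once. In both cases we remove their bound on the size of the ideal and preserve every positive set of the ground model.

## 1. Introduction

Throughout, μ is an infinite cardinal, κ = μ⁺, and τ = cf(μ).

For an ideal $I$, let $\mathbb B_I$ be the poset of $I$-positive sets ordered by inclusion modulo $I$. Let δ be regular and uncountable. A poset is *δ-presaturated* if, given fewer than δ antichains, densely many conditions are compatible with fewer than δ members of each. The ideal $I$ is *δ-saturated* if $\mathbb B_I$ is δ-cc, and *δ-presaturated* if $\mathbb B_I$ is δ-presaturated.

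Ideals on κ are assumed uniform and κ-complete. Ideals on $\wp_\kappa(\lambda)$ are assumed fine and κ-complete. For these ideals an omitted δ means κ⁺ and λ⁺, respectively.

Let λ ≥ κ be a cardinal and let $I$ be a normal fine ideal on $Z\subseteq\wp(\lambda)$. Write $U$ for the $\mathbb B_I$-generic and $j:V\to N$ for the generic ultrapower. Call $I$ **δ-suitable** if it is δ-presaturated and $\mathbb B_I$ forces that

- $N$ is well-founded and closed under μ-sequences in $V[U]$;
- crit(j) = κ and j(κ) = δ.

The first clause is automatic when κ < δ ≤ λ⁺, by the usual disjointing argument [CE, Lemma 2.14 and its proof].

Every normal presaturated ideal on $\wp_\kappa(\lambda)$ is λ⁺-suitable. Indeed, $j[\lambda]\in j(\wp_\kappa(\lambda))$ gives j(κ) > λ. Since $\wp(\lambda)^V\subseteq N$, we get j(κ) ≥ λ⁺. Since λ⁺ is preserved, $j(\kappa)=(\mu^+)^N\le\lambda^+$. In particular, normal presaturated ideals on κ are κ⁺-suitable.

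### Previous results

Generalizing Baumgartner and Taylor [BT], Cox and Eskew proved the following.

**Theorem** ([CE, Theorem 4.1]). *Suppose μ is regular and $\mu^{<\mu}=\mu$. There is a cardinal-preserving poset forcing:*

1. *There is no saturated ideal on κ.*
2. *Suppose that, in $V$, $I$ is a δ-suitable ideal on $Z$, $2^{|Z|}<\delta^{+\omega}$, and $\mathbb B_I$ forces cf(κ) = μ. Then some restriction of the ideal generated by $I$ is δ-presaturated but not δ-saturated.*

(The closure of $N$ is not listed in their statement, but their proof uses it, through their Corollary 2.15.)

Combined with their theorem that presaturation implies projective antichain catching, this gives their general solution [CE, Theorem 1.3] to Question 13 of Foreman [F1]. At successors of singular cardinals they obtained only specially constructed ideals in particular models [CE, Theorem 1.5].

They asked whether the theorem extends to ideals on $\wp_\kappa(\lambda)$ (Question 8.3), to successors of singulars (Question 8.4), and to inaccessibles (Question 8.5). They also asked whether δ-presaturation is preserved by two-step iterations (Question 8.6). Schoem [Sc] treated the inaccessible case for ideals concentrating on inaccessibles. I know of no earlier progress on the other three questions.

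### New results

**Main Theorem.** *Let ρ be regular with τ ≤ ρ ≤ μ, and suppose $\tau^{<\tau}=\tau$ and $\rho^{<\rho}=\rho$. If μ is singular, suppose also that μ is a strong limit, $2^\mu=\kappa$, and $\square^*_\mu$ holds. Then there is a cofinality-preserving poset $\mathbb P$ of size κ such that every $\mathbb P$-extension $V[G]$ satisfies the following.*

1. *There is no saturated ideal on κ. If μ is regular, there is no normal saturated ideal on $\wp_\kappa(\lambda)$ for any λ ≥ κ.*
2. *There is a single set $S\subseteq\kappa$ with the following property. Suppose that, in $V$, $I$ is a δ-suitable ideal on $Z$ and $\mathbb B_I$ forces cf(κ) = ρ. Then*
$$I[S]=\{B\subseteq Z:\ \exists A\in I\ \ \{z\in B: z\cap\kappa\in S\}\subseteq A\}$$
*is a normal, fine, κ-complete, δ-presaturated ideal. No restriction of it to a positive set is δ-saturated, and $I[S]\cap V=I$.*

For regular μ we have τ = ρ = μ, and the hypothesis is just $\mu^{<\mu}=\mu$.

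The main case is ρ = τ. Shelah [Sh, XIII.4.9] showed that if κ is regular and a forcing preserves κ⁺, then it forces cf(κ) = cf(|κ|). So when δ = κ⁺, the cofinality requirement in (2) holds automatically with ρ = τ.

**Corollary 1.1.** *Assume GCH and $\square^*_\mu$. There is a cofinality-preserving extension in which μ⁺ carries no saturated ideal, while every normal presaturated ideal $I\in V$ on μ⁺ equals $J\cap V$ for a normal presaturated ideal $J$.*

By [CE, Corollary 3.3], a normal presaturated, non-saturated ideal with support $\kappa^{+n}$ is a counterexample to Foreman's question. That is, although not saturated, it is the projection of a normal ideal with support $\kappa^{+(n+1)}$ for which the canonical homomorphism is a regular embedding. This gives the following strengthening of [CE, Theorem 1.3].

**Corollary 1.2.** *Under the hypotheses of the Main Theorem, let $I$ be a normal presaturated ideal on $\wp_\kappa(\kappa^{+n})$ that forces cf(κ) = ρ. Then $I[S]$ and all its restrictions to positive sets are counterexamples to Foreman's Question 13 in $V[G]$.*

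The improvements are these.

- Both parts of the Cox–Eskew theorem hold at successors of singulars. This answers Question 8.4 under $\square^*_\mu$ and is the principal result.
- For regular μ, the saturated normal ideals on all $\wp_\kappa(\lambda)$ are destroyed. This answers Question 8.3, with preservation holding under the cofinality requirement of the original theorem. That requirement is vacuous for κ = ω₁.
- The hypothesis $2^{|Z|}<\delta^{+\omega}$ is removed, by a positive answer to Question 8.6.
- One set $S$ works for all the ideals, and no old positive set is lost.

The principle $\square^*_\mu$ follows from $\mu^{<\mu}=\mu$, so it also holds in the setting of [CE]. It persists to outer models that preserve μ and μ⁺. Hence it holds in the Prikry-type models with saturated ideals on $\aleph_{\omega+1}$ discussed in [CE, §5]. I do not know whether it can be dropped from (2).

### Method and credits

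The poset for singular μ is new, and its analysis does not use strong properness. It adds two small generics $g$ and $c$, and a club in κ whose points predict initial segments of $c$. The prediction property destroys saturation. To lift generic embeddings, we reduce the task of meeting all ground-model dense sets to ρ many operations, and let $g$ choose among them.

Lemma 2.2(a) is the argument of [BT, CE]. Proposition 2.3 is a version of Foreman's Duality Theorem [F2]. The use of closed terms over a small forcing goes back to Mitchell [M]. The matrix in Lemma 5.2 is a standard consequence of weak square (compare [FM]). Lemma 5.3 is in the spirit of guessing at non-accumulation points [BR]. The idea of meeting many dense sets through bounded approximations at points of large cofinality appears in a construction of Woodin and in work of Benhamou and Goldberg; see [BG].

## 2. General tools

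**Lemma 2.1.** *A poset is δ-presaturated if and only if it forces the following: the range of every function from an ordinal below δ into the ordinals is contained in a set $Y\in V$ with $|Y|^V<\delta$. Consequently, a two-step iteration of δ-presaturated posets is δ-presaturated.*

*Proof.* Suppose the poset is δ-presaturated. Apply the definition to maximal antichains deciding the values of a given function. Below densely many conditions, each value has fewer than δ possibilities. Since δ is regular, this gives $Y$.

Conversely, take fewer than δ antichains, which we may assume maximal, and identify conditions with ordinals. Consider the function listing their members in the generic filter. Densely many $p$ force its range into a particular $Y\in V$ of size less than δ. Any member of one of the antichains that is compatible with such a $p$ lies in $Y$.

The covering property keeps δ regular. It passes to two-step iterations by covering twice. ∎

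A **block** is a set of ordinals of order type μ that is closed in its supremum.

**Lemma 2.2.** *Let $V[G]$ be an extension by a cofinality-preserving poset of size κ, and let $C\in V[G]$ be club in κ.*

(a) *If $C$ contains no block from $V$, then $V[G]$ has no saturated ideal on κ.*

(b) *Suppose that for every set of ordinals $x\in V[G]$ of size at most μ there is α < κ such that, for all sets of ordinals $A\in V$, the set $C\setminus\alpha$ contains no block from $L[A,x]$. Then $V[G]$ has no normal saturated ideal on any $\wp_\kappa(\lambda)$ with λ ≥ κ.*

*Proof.* Suppose there is such an ideal, and put λ = κ in case (a). Let $j:V[G]\to N'$ be a generic ultrapower. It is well-founded, and as in the introduction crit(j) = κ and j(κ) = λ⁺.

The whole extension of $V$ is λ⁺-cc, so $j(C)$ contains a club $D\in V$ of λ⁺. For any α < λ⁺, the first μ elements of $D\setminus\alpha$ form a block $E_\alpha\in V$. It is bounded in λ⁺, so $E_\alpha\in L[A_\alpha]$ for some $A_\alpha\in\mathcal A:=\wp(\lambda)^V$.

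In case (a), elementarity says that $j(C)$ contains no block from $L[A]$ for any $A\in j(\mathcal A)$. But $A_0=j(A_0)\cap\kappa$, so $E_0\in L[j(A_0)]$. This is a contradiction.

In case (b), $x=j[\lambda]$ belongs to $N'$ and has size μ there. By elementarity there is α < λ⁺ such that $j(C)\setminus\alpha$ contains no block from $L[A,x]$ for any $A\in j(\mathcal A)$. But $A_\alpha$ is the image of $j(A_\alpha)\cap x$ under the transitive collapse of $x$. So $E_\alpha\in L[j(A_\alpha),x]$, again a contradiction. ∎

We will repeatedly use the fact that an embedding with critical point κ fixes every element of $H_\kappa^V$.

**Proposition 2.3.** *Let $\mathbb P\subseteq H_\kappa$ be a poset of size κ that is not κ-cc below any condition. Let $\vec{\mathcal M}=\langle\mathcal M_\alpha:\alpha<\kappa\rangle$ be a sequence of subsets of $\mathbb P$, and let $I$ be δ-suitable. Suppose $\mathbb B_I$ forces the following, where $\mathcal M=j(\vec{\mathcal M})_\kappa$.*

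- **(M1)** *Every $p\in\mathbb P$ is compatible in $j(\mathbb P)$ with a member of $\mathcal M$.*
- **(M2)** *If $G'$ is $j(\mathbb P)$-generic over $V[U]$ and meets $\mathcal M$, then $G'\cap\mathbb P$ is $\mathbb P$-generic over $V$.*
- **(M3)** *$j(\mathbb P)$ is δ-presaturated in $V[U]$.*

*Let $G$ be $\mathbb P$-generic and $S=\{\alpha:G\cap\mathcal M_\alpha\ne\emptyset\}$. Then $J=I[S]$ satisfies the conclusion of part (2) of the Main Theorem.*

*Proof.* Let $\mathbb E$ be $\mathbb B_I$ followed by the set of conditions of $j(\mathbb P)$ that lie below a member of $\mathcal M$. Given an $\mathbb E$-generic $U*G'$, put $G=G'\cap\mathbb P$. By (M2), $j$ lifts to $\hat\jmath:V[G]\to N[G']$. Let
$$\hat U=\{B\in\wp(Z)^{V[G]}:j[\lambda]\in\hat\jmath(B)\}.$$
Then $\hat U\cap V=U$. Since $G'$ meets $\mathcal M$, we have $j[\lambda]\cap j(\kappa)=\kappa\in\hat\jmath(S)$. Thus $\hat U\cap J=\emptyset$.

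Given $p\in\mathbb P$ and $A\in I^+$, (M1) gives such a generic with $p\in G$ and $A\in U$. So no $p$ forces $A\in\dot J$. This proves $J\cap V=I$.

Define $e:\mathbb P*\mathbb B_{\dot J}\to\mathrm{ro}(\mathbb E)$ by
$$e(p,\dot B)=\|\,p\in G\text{ and }\dot B^G\in\hat U\,\|.$$
Since $\hat U$ is an ultrafilter disjoint from $J$, the map $e$ preserves order and incompatibility.

*The values of $e$ are nonzero.* Suppose $p\Vdash\dot B\notin\dot J$. Let $A$ be the set of $z\in Z$ such that $z\cap\kappa\in\kappa$ and some $q_z\le p$ lies below a member of $\mathcal M_{z\cap\kappa}$ and forces $z\in\dot B$. Then $p$ forces $\{z\in\dot B:z\cap\kappa\in\dot S\}\subseteq A$, so $A\in I^+$. By Łoś's theorem, $(A,[z\mapsto q_z])$ is a condition of $\mathbb E$ below $e(p,\dot B)$.

*The range of $e$ is dense.* Conditions of the form $(A,[f])$ with $f\in V$ are dense in $\mathbb E$. Given one, let $\dot B$ name $\{z\in A:f(z)\in G\}$. Then $\dot B^G\in\hat U$ exactly when $A\in U$ and $[f]_U\in G'$. This happens for some generic, so some $p$ forces $\dot B\notin\dot J$. Then $e(p,\dot B)\le(A,[f])$.

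So $e$ is a dense embedding, and every $\mathbb P*\mathbb B_{\dot J}$-generic has the form $G*\hat U$. Each $\hat U$ is normal, fine and κ-complete over $V[G]$. Hence $J$ has these properties.

By (M3) and Lemma 2.1, the extension $V\subseteq V[U*G']=V[G*\hat U]$ has the covering property of that lemma. Therefore so does $V[G]\subseteq V[G*\hat U]$, and $J$ is δ-presaturated.

Finally, suppose some restriction of $J$ were δ-saturated. Since $|\mathbb P|<\delta$, the poset $\mathbb E$ would be δ-cc below some condition. Then $j(\mathbb P)$ would be δ-cc below some condition in some $V[U]$. But by elementarity $j(\mathbb P)$ has an antichain of size δ below every condition. ∎

## 3. The regular case

Suppose μ is regular and $\mu^{<\mu}=\mu$. We use the poset $\mathbb P=\mathbb P(\mu,\kappa)$ of [CE]. Its conditions are pairs $(s,f)$ with $s\in[\kappa]^{<\mu}$ and $f:s\to[\kappa]^{<\mu}$, such that $f(\xi)\subseteq\xi'$ whenever ξ < ξ′ are in $s$. A condition is extended by enlarging $s$ and the values of $f$.

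By [CE, Lemma 4.4], $\mathbb P$ has size κ, is <μ-closed, and preserves κ. So it preserves cofinalities. By the same lemma, the union $C$ of the first coordinates of the generic is club in κ.

Let $p^\alpha=(\{\alpha\},\alpha\mapsto\emptyset)$. Let $\mathbb P_\alpha$ consist of the conditions mentioning only ordinals below α, and let $\mathbb P^\alpha$ consist of those with min(s) = α. Then $|\mathbb P_\alpha|\le\mu$, and splitting a condition at α gives
$$\mathbb P{\restriction}p^\alpha\cong\mathbb P_\alpha\times\mathbb P^\alpha.\tag{3.1}$$

**Lemma 3.1.** *Let $G$ be $\mathbb P$-generic.*

(a) *Every $x:\mu\to\mathrm{Ord}$ in $V[G]$ belongs to $V[G\cap\mathbb P_\alpha]$ for some $\alpha\in C$.*

(b) *If $\alpha\in C$, then $C\setminus\alpha$ contains no block from $V[G\cap\mathbb P_\alpha]$.*

*Proof.* (a) Given $p$ and $\dot x$, take $M\prec H_\chi$, with χ large, such that $|M|=\mu$, $\mu\cup\{\mu,p,\dot x\}\subseteq M$, and $M$ is closed under <μ-sequences. Put $\alpha=M\cap\kappa$, so $M\cap\mathbb P=\mathbb P_\alpha$. For each ζ < μ, the conditions in $\mathbb P_\alpha$ that decide $\dot x(\zeta)$ are dense in $\mathbb P_\alpha$. By (3.1), $p$ and $p^\alpha$ have a common extension, and it forces $\dot x\in V[G\cap\mathbb P_\alpha]$.

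(b) Work in $V[G\cap\mathbb P_\alpha]$. Let $E\subseteq\kappa\setminus\alpha$ be a block and let $(s,f)\in\mathbb P^\alpha$. Since μ is regular, $\xi=\sup(s\cap\sup E)$ is below $\sup E$. If $\xi\notin s$, then ξ is a limit point of $s$, and we may add it to $s$ with value ∅. Choose $\eta\in E$ above ξ and add η to $f(\xi)$. The result is a condition forcing $\eta\notin C$. ∎

Lemmas 3.1 and 2.2 give part (1) of the Main Theorem. Since $C$ contains no ground-model club, $\mathbb P$ is nowhere κ-cc. By Lemmas 3.1(a) and 2.1, it is κ-presaturated.

For part (2), put $\mathcal M_\alpha=\{p^\alpha\}$, so that $S=C$. Since $\mathrm{cf}^N(\kappa)=\mu$,
$$j(\mathbb P)_\kappa=\bigcup_{\alpha<\kappa}j(\mathbb P_\alpha)=\mathbb P.$$
Thus (3.1), applied in $N$ at κ, gives (M1) and (M2). By the closure of $N$, the model $V[U]$ satisfies $\mu^{<\mu}=\mu$, δ = μ⁺ and $j(\mathbb P)=\mathbb P(\mu,\delta)$. This gives (M3). Proposition 2.3 completes the regular case.

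## 4. The poset for singular μ

From now on μ is singular, so ρ < μ. Fix a strictly increasing sequence $\langle\mu_i:i<\tau\rangle$ of regular cardinals cofinal in μ, with $\mu_0\ge\rho$. For α < κ, let $\iota(\alpha)$ be the least $i$ with $\mathrm{cf}(\alpha)\le\mu_i$. The definitions and lemmas of this section use only $\tau^{<\tau}=\tau$ and $\rho^{<\rho}=\rho$.

Let
$$\mathbb A={}^{<\rho}\rho\times{}^{<\tau}\tau,$$
ordered by extension in both coordinates. It has size ρ and preserves cofinalities. Write $H$ for its generic filter, and $g:\rho\to\rho$ and $c:\tau\to\tau$ for the two generic functions. Thus $c\notin V[g]$.

Write $\ell(s)$ for the length of a sequence $s$. For $s\in{}^{<\tau}\tau$, put $[s]=\{(t,s')\in\mathbb A:s\subseteq s'\}$.

For $i<\tau$, a set $b\subseteq\mathbb A$ is **$i$-predicting** if

- $b$ is open, that is, closed under extension;
- $\ell(s)\ge i$ for all $(t,s)\in b$;
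- $s{\restriction}i=s'{\restriction}i$ whenever $(t,s),(t',s')\in b$ and $t,t'$ are comparable.

The set $[s]$ is $i$-predicting for all $i\le\ell(s)$. An open subset of an $i$-predicting set is $i$-predicting.

A **term** is a function $r$ whose domain is 0 or a successor ordinal below κ, such that each $r(\alpha)$ is $\iota(\alpha)$-predicting and $\mathbb A$ forces that
$$d_r=\{\alpha\in\mathrm{dom}(r):r(\alpha)\cap H\ne\emptyset\}$$
is a closed set of ordinals. Let $R$ be the set of terms. We can *pad* a term to any larger successor domain below κ by giving it the value ∅ at the new points.

Let $\mathbb P=\mathbb A\times R$, with $(a',r')\le(a,r)$ if
$$a'\le a,\qquad \mathrm{dom}(r')\supseteq\mathrm{dom}(r),\qquad a'\Vdash d_{r'}\cap\mathrm{dom}(r)=d_r.$$
Then $\mathbb P\subseteq H_\kappa$. A $\mathbb P$-generic $G$ projects to an $\mathbb A$-generic $H$. Since $G$ is a filter,
$$(a_0,r)\in G\ \text{ and }\ a\in H\quad\Longrightarrow\quad(a,r)\in G.\tag{4.1}$$

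Put $C=\bigcup\{d_r:(a,r)\in G\}$. The sets $d_r$ in this union are closed and cohere. Any term can be padded and then given the value $\mathbb A$ at a large successor ordinal. So $C$ is club in κ.

For terms $r,r'$ and $s\in{}^{<\tau}\tau$, write $r'\le_s r$ if $r'\supseteq r$ and $r'(\alpha)\subseteq[s]$ for every $\alpha\in\mathrm{dom}(r')\setminus\mathrm{dom}(r)$. Thus $\le_\emptyset$ is simply extension.

**Lemma 4.1.** *Every $\le_s$-decreasing sequence $\langle r_\zeta:\zeta<\theta\rangle$, with θ a limit ordinal of size at most $\mu_{\ell(s)}$, has a canonical $\le_s$-lower bound, denoted $\lim_s r_\zeta$.*

*Proof.* If the sequence is eventually constant, take its final value. Otherwise its union has domain a limit ordinal γ < κ with $\iota(\gamma)\le\ell(s)$. Let $r$ be this union extended by $r(\gamma)=[s]$. If $s\subseteq c$, then $d_r=\bigcup_\zeta d_{r_\zeta}\cup\{\gamma\}$. If not, $d_r=d_{r_0}$. In both cases $d_r$ is closed. ∎

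For a dense open $D\subseteq\mathbb P$, let
$$D_s=\{r\in R:\ \{a\in[s]:(a,r)\in D\}\text{ is dense in }[s]\}.$$
Any term extending a member of $D_s$ is in $D_s$.

**Lemma 4.2.** *Every term has a $\le_s$-extension in $D_s$.*

*Proof.* Enumerate $[s]$ as $\{a_\zeta:\zeta<\rho\}$. Starting from the given term, build a $\le_s$-decreasing sequence $\langle r_\zeta:\zeta\le\rho\rangle$, using Lemma 4.1 at limits.

Given $r_\zeta$, choose $(a',r')\in D$ below $(a_\zeta,r_\zeta)$. Extend $r_\zeta$ to $\mathrm{dom}(r')$ by putting
$$r_{\zeta+1}(\alpha)=\{a\in r'(\alpha):a\le a'\}$$
at each new α. If $a'\in H$, then $d_{r_{\zeta+1}}=d_{r'}$. Otherwise $d_{r_{\zeta+1}}=d_{r_\zeta}$. So $r_{\zeta+1}$ is a term, $r_{\zeta+1}\le_s r_\zeta$, and $(a',r_{\zeta+1})\le(a',r')$. It follows that $r_\rho\in D_s$. ∎

**Lemma 4.3.** *Every function from μ to $V$ in $V[G]$ belongs to $V[H]$. In particular, $\mathbb P$ is κ-presaturated and preserves cofinalities up to κ.*

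*Proof.* First let $\dot f$ name a function from some θ < μ to $V$. Let $D^\zeta$ be the set of conditions deciding $\dot f(\zeta)$. Given $((t,s),r)$, lengthen $s$ so that $\theta\le\mu_{\ell(s)}$. By Lemmas 4.1 and 4.2 there is $q\le_s r$ that belongs to every $D^\zeta_s$.

Suppose $((t,s),q)\in G$. For each ζ there is $a\in H$ with $(a,q)\in D^\zeta$. By (4.1), any such condition decides $f(\zeta)$ correctly. So $f\in V[H]$.

Now let $f:\mu\to V$ be in $V[G]$. Each $f{\restriction}\mu_i$ has an $\mathbb A$-name. A τ-sequence of such names belongs to $V[H]$ by the first part. Hence $f\in V[H]$.

The last sentence of the lemma follows because $\mathbb A$ has size ρ and preserves cofinalities. ∎

**Lemma 4.4.** *$C$ contains no block from $V$.*

*Proof.* Suppose $E\in V$ is a block contained in $C$. Then $E\subseteq d_r$ for some term $r$. The $\mu_i$-th element $\alpha_i$ of $E$ has cofinality $\mu_i$. So $r(\alpha_i)$ is $i$-predicting, and it meets $H$. Therefore $c{\restriction}i$ is the common value of $s{\restriction}i$ over all $(t,s)\in r(\alpha_i)$ with $t\subseteq g$. This defines $c$ in $V[g]$, a contradiction. ∎

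Assume $2^\mu=\kappa$ from now on. Then $|\mathbb P|=\kappa$, so $\mathbb P$ preserves all cofinalities. By Lemma 4.4 it is nowhere κ-cc. Lemma 2.2(a) gives part (1) of the Main Theorem.

## 5. A hitting lemma

We now use that μ is a strong limit and that $\square^*_\mu$ holds. The latter means that there are families $\mathcal C_\alpha$, for limit α < κ, such that

- $1\le|\mathcal C_\alpha|\le\mu$;
- each member of $\mathcal C_\alpha$ is club in α and has order type at most μ;
- if β is a limit point of $K\in\mathcal C_\alpha$, then $K\cap\beta\in\mathcal C_\beta$.

Fix an enumeration $\langle h_\xi:\xi<\kappa\rangle$ of $H_\kappa$ in which every element occurs cofinally often.

**Lemma 5.1.** *There are clubs $K_\alpha\subseteq\alpha$ of order type cf(α), for limit α < κ, such that for each ε < κ there are at most μ sets of the form $K_\alpha\cap\varepsilon$.*

*Proof.* Choose $K'_\alpha\in\mathcal C_\alpha$. Each $K'_\alpha\cap\varepsilon$ is either finite or the union of a finite set and a member of some $\mathcal C_\beta$ with β ≤ ε. So there are at most μ such sets.

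For each limit ξ ≤ μ, fix a club $e_\xi\subseteq\xi$ of type cf(ξ). Let $K_\alpha$ consist of the elements of $K'_\alpha$ whose positions lie in $e_{\mathrm{otp}(K'_\alpha)}$. Then $K_\alpha\cap\varepsilon$ is determined by $K'_\alpha\cap\varepsilon$ and $\mathrm{otp}(K'_\alpha)$. ∎

**Lemma 5.2.** *There are sets $x^\alpha_i\subseteq\alpha$, for α < κ and $i<\tau$, such that*

(a) *$|x^\alpha_i|\le\mu_i$;*

(b) *each ξ < α belongs to $x^\alpha_i$ for all sufficiently large $i$;*

(c) *for each ε < κ there are at most μ sets of the form $x^\alpha_i\cap\varepsilon$.*

*Proof.* Put $x^0_i=\emptyset$ and $x^{\alpha+1}_i=x^\alpha_i\cup\{\alpha\}$. For limit α, put $x^\alpha_i=\emptyset$ if $\mathrm{cf}(\alpha)>\mu_i$, and otherwise put
$$x^\alpha_i=\bigcup_{\gamma\in K_\alpha}\big(x^\gamma_i\setminus\sup(K_\alpha\cap\gamma)\big).$$
Clauses (a) and (b) follow by induction. For (b) at a limit α, use $\gamma=\min(K_\alpha\setminus(\xi+1))$.

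For (c), take $M\prec H_\chi$ of size μ that contains the sequences $\vec K$ and $\vec x$ and includes $(\mu+1)\cup(\varepsilon+1)$. By Lemma 5.1, every $K_\alpha\cap\varepsilon$ is in $M$. We show by induction on α that $x^\alpha_i\cap\varepsilon\in M$.

The only nontrivial case is a limit α > ε with $\mathrm{cf}(\alpha)\le\mu_i$. Put $u=K_\alpha\cap\varepsilon$ and $\gamma^*=\min(K_\alpha\setminus\varepsilon)$. Then
$$x^\alpha_i\cap\varepsilon=\bigcup_{\gamma\in u}\big(x^\gamma_i\setminus\sup(u\cap\gamma)\big)\ \cup\ \big((x^{\gamma^*}_i\cap\varepsilon)\setminus\sup u\big).$$
This belongs to $M$ by the induction hypothesis. ∎

**Lemma 5.3.** *There are sets $y^\alpha_{i,k}\subseteq\alpha$, for α < κ and $i,k<\tau$, such that*

(a) *$|y^\alpha_{i,k}|\le\mu_i$;*

(b) *for each ε < κ there are at most μ sets of the form $y^\alpha_{i,k}\cap\varepsilon$;*

(c) *if $f:\kappa\to\kappa$ satisfies $f(\varepsilon)\ge\varepsilon$ for all ε, then for every sufficiently large α < κ there are $i,k<\tau$ and ε < κ with*
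$$\min(y^\alpha_{i,k}\setminus\varepsilon)=f(\varepsilon).$$

*Proof.* Fix α, $i$ and $k$. Call $\gamma\in x^\alpha_i$ *relevant* if $h_\gamma$ is a family of pairwise disjoint nonempty closed intervals of ordinals, at least $\mu_i^+$ of which have their right endpoint in $x^\alpha_k$. For relevant γ, let $\mathcal I_\gamma$ consist of the first $\mu_i^+$ such intervals. Let $\sigma_\gamma$ be the supremum of their union, so $\mathrm{cf}(\sigma_\gamma)=\mu_i^+$.

Go through the relevant γ in the lexicographic order of the pairs $(\sigma_\gamma,\gamma)$. At γ, choose an interval from $\mathcal I_\gamma$ lying entirely above all intervals chosen earlier. This is possible because at most $\mu_i$ intervals were chosen earlier and each is bounded in $\sigma_\gamma$.

Let $y^\alpha_{i,k}$ be the set of right endpoints of the chosen intervals. Clause (a) is clear. Also $y^\alpha_{i,k}\subseteq x^\alpha_k$, so (b) follows from Lemma 5.2(c) and $2^{\mu_k}<\mu$.

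For (c), choose a family of μ pairwise disjoint intervals of the form $[\varepsilon,f(\varepsilon)]$. It equals $h_\gamma$ for some γ. Let α be above γ and above all these intervals. Choose $i$ with $\gamma\in x^\alpha_i$. Since $\tau\cdot\mu_i<\mu$, some $x^\alpha_k$ contains at least $\mu_i^+$ of the right endpoints.

Then γ is relevant for $(\alpha,i,k)$, so some interval $[\varepsilon,f(\varepsilon)]$ was chosen. The chosen intervals are disjoint, so $y^\alpha_{i,k}\cap[\varepsilon,f(\varepsilon)]=\{f(\varepsilon)\}$. ∎

We now read a set of ordinals as a list of instructions for extending a term. Let $r\in R$, $s\in{}^{<\tau}\tau$, and $y\subseteq\kappa$ with $|y|\le\mu_{\ell(s)}$. Define a term $F(r,s,y)$ by recursion on the order type of $y$.

- $F(r,s,\emptyset)=r$.
- If ξ = max(y), let $q=F(r,s,y\cap\xi)$. If $h_\xi$ is a function defined at $(q,s)$ and $h_\xi(q,s)$ is a term $\le_s q$, put $F(r,s,y)=h_\xi(q,s)$. Otherwise put $F(r,s,y)=q$.
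- If $y$ is nonempty and has no maximum, put $F(r,s,y)=\lim_s\langle F(r,s,y\cap\xi):\xi\in y\rangle$.

By induction, $F(r,s,y)\le_s F(r,s,y\cap\xi)$ for every ξ.

**Lemma 5.4.** *Let $r\in R$ and let $D\subseteq\mathbb P$ be dense open. For every sufficiently large α < κ there are $i,k<\tau$ such that $F(r,s,y^\alpha_{i,k})\in D_s$ for all $s$ with $\ell(s)\ge i$.*

*Proof.* For ε < κ, let
$$X_\varepsilon=\{(F(r,s,y^\alpha_{i,k}\cap\varepsilon),\,s):\ \alpha<\kappa,\ \ i,k<\tau,\ \ \ell(s)\ge i\}.$$
By Lemma 5.3(b), $|X_\varepsilon|\le\mu$. By Lemma 4.2 there is a function assigning to each $(q,s)\in X_\varepsilon$ a $\le_s$-extension of $q$ in $D_s$. This function is in $H_\kappa$, so it equals $h_{f(\varepsilon)}$ for some $f(\varepsilon)\ge\varepsilon$.

For sufficiently large α, take $i,k,\varepsilon$ from Lemma 5.3(c). Put $y=y^\alpha_{i,k}$ and $\xi=f(\varepsilon)$. Then $\xi\in y$ and $y\cap\xi=y\cap\varepsilon$. So whenever $\ell(s)\ge i$,
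$$F(r,s,y\cap(\xi+1))=h_\xi\big(F(r,s,y\cap\varepsilon),s\big)\in D_s.$$
The term $F(r,s,y)$ extends this one, so it is also in $D_s$. ∎

## 6. Master conditions

Fix a list $\langle(\eta_\xi,i_\xi,k_\xi,s_\xi):\xi<\rho\rangle$ of all quadruples $(\eta,i,k,s)$ with η < ρ, $i,k<\tau$, $s\in{}^{<\tau}\tau$ and $\ell(s)\ge i$.

Let α < κ have cofinality ρ, and let $\langle\beta_\eta:\eta<\rho\rangle$ enumerate $K_\alpha$ in increasing order. For $r\in R$, define terms $r_t$, for $t\in{}^{<\rho}\rho$, as follows.

- $r_\emptyset=r$.
- $r_{t^\frown\xi}$ is $F(r_t,s_\xi,y^{\beta}_{i_\xi,k_\xi})$ with $\beta=\beta_{\eta_\xi}$, padded to domain $\beta_{\ell(t)}+1$ if it is shorter than that.
- If $\ell(t)$ is a limit, $r_t=\lim_\emptyset\langle r_{t\restriction\zeta}:\zeta<\ell(t)\rangle$.

Thus $t\subseteq t'$ implies $r_t\subseteq r_{t'}$. Since ρ is regular, we also have:

(∗) Each $r_t$ is computed, by a rule independent of α, from $r$, $t$ and a proper initial segment of $K_\alpha$.

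Define $m=m^{\alpha,r}$ on α + 1 by $m(\alpha)=\mathbb A$ and, for γ < α,
$$m(\gamma)=\{(t,s)\in\mathbb A:\ \gamma\in\mathrm{dom}(r_t)\text{ and }(t,s)\in r_t(\gamma)\}.$$

**Lemma 6.1.** *$m$ is a term. If $\mathrm{dom}(r_t)\subseteq\alpha$, then $((t,s),m)\le((t,s),r_t)$ for every $s$.*

*Proof.* Let γ < α. The set $m(\gamma)$ is open, because the $r_t$ cohere and have open values. Each $(t,s)\in m(\gamma)$ has $\ell(s)\ge\iota(\gamma)$. If $(t,s),(t',s')\in m(\gamma)$ and $t\subseteq t'$, then both belong to $r_{t'}(\gamma)$. So $m(\gamma)$ is $\iota(\gamma)$-predicting. Since $\mathrm{cf}(\alpha)=\rho\le\mu_0$, we have $\iota(\alpha)=0$, so the value $m(\alpha)=\mathbb A$ is allowed.

By openness, $\mathbb A$ forces
$$d_m=\{\alpha\}\cup\Big(\alpha\cap\bigcup_{\eta<\rho}d_{r_{g\restriction\eta}}\Big).$$
The terms $r_{g\restriction\eta}$ extend one another, and by the padding their domains cover α. Hence $d_m$ is closed. The same formula gives the second assertion. ∎

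Define
$$\mathcal M_\alpha=\{(1_{\mathbb A},m^{\alpha,r}):\ r\in R\cap\{h_\xi:\xi<\alpha\}\}$$
if cf(α) = ρ, and $\mathcal M_\alpha=\emptyset$ otherwise. This sequence does not depend on any ideal.

Let $I$ be δ-suitable and force cf(κ) = ρ. Let $j:V\to N\subseteq V[U]$ be a generic ultrapower. We verify the hypotheses of Proposition 2.3.

The embedding $j$ fixes $\mathbb A$, the sequence $\langle\mu_i\rangle$, and the list of quadruples. By closure, $\mathrm{cf}^N(\kappa)=\rho$. Since $j(\vec h){\restriction}\kappa=\vec h$, we have
$$\mathcal M=\{(1_{\mathbb A},m^{\kappa,r}):r\in R\}.$$
Here $R$ is the set of terms of $V$, and $m^{\kappa,r}$ is constructed in $N$ from $K=j(\vec K)_\kappa$. From now on $\beta_\eta$ and $r_t$ refer to this construction at κ.

**Claim.** *For $r\in R$, every $r_t$ belongs to $R$. In particular, $r_t\in V$ and its domain is bounded in κ.*

*Proof.* For ε < κ, the set of all $K_\alpha\cap\varepsilon$ belongs to $H_\kappa^V$ by Lemma 5.1. So it is fixed by $j$, and it therefore contains $K\cap\varepsilon$. Thus every proper initial segment of $K$ belongs to $H_\kappa^V$.

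Let Φ be the rule in (∗), regarded as a function in $V$. For a suitable ε < κ,
$$r_t=j(\Phi)(r,t,K\cap\varepsilon)=j\big(\Phi(r,t,K\cap\varepsilon)\big)=\Phi(r,t,K\cap\varepsilon)\in R.\qquad∎$$

**(M1).** Let $(a,r)\in\mathbb P$. By Lemma 6.1 in $N$, the condition $(a,m^{\kappa,r})$ extends both $(a,r)$ and $(1_{\mathbb A},m^{\kappa,r})$.

**(M2).** Let $G'$ be $j(\mathbb P)$-generic over $V[U]$, with $(1_{\mathbb A},m^{\kappa,r})\in G'$. Its projection $H$ is $\mathbb A$-generic over $V[U]$. By the Claim, Lemma 6.1 and (4.1),
$$(a,r_t)\in G'\cap\mathbb P\qquad\text{whenever }a\in H\text{ and }t\subseteq g.\tag{6.1}$$

Let $D\in V$ be dense open in $\mathbb P$. In $V[U]$, consider
$$D^*=\{(t,s)\in\mathbb A:r_t\in D_s\}.$$
We show that $D^*$ is dense in $\mathbb A$. Fix $(t,s_0)\in\mathbb A$. By the Claim, Lemma 5.4 applies in $V$ to $r_t$ and $D$. Since $K$ is cofinal in κ, there are η < ρ and $i,k<\tau$ such that
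$$F(r_t,s,y^{\beta_\eta}_{i,k})\in D_s\qquad\text{whenever }\ell(s)\ge i.$$
This term is computed identically in $V$ and in $N$, because $j$ fixes the arguments and the value. Choose $s\supseteq s_0$ with $\ell(s)\ge i$, and let ξ index the quadruple $(\eta,i,k,s)$. Then $r_{t^\frown\xi}$ extends the displayed term. So $(t^\frown\xi,s)\in D^*$, and $D^*$ is dense.

Take $(t,s)\in H\cap D^*$. By the definition of $D_s$, there is $a\in H$ with $(a,r_t)\in D$. By (6.1), $G'\cap\mathbb P$ meets $D$.

The set $G'\cap\mathbb P$ is upward closed in $\mathbb P$. Its members are pairwise compatible in $j(\mathbb P)$, hence in $\mathbb P$ by elementarity. Since it meets every dense open set in $V$, it is a $\mathbb P$-generic filter over $V$.

**(M3).** Because $N$ is closed under μ-sequences, $N$ and $V[U]$ agree that δ = μ⁺. They also agree on cofinalities below δ, on the equations $\tau^{<\tau}=\tau$ and $\rho^{<\rho}=\rho$, and on the sequences of subsets of $\mathbb A$ of length less than δ. The statements about $\mathbb A$-forcing that define terms and their ordering are absolute.

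So $j(\mathbb P)$ is exactly the poset of Section 4 as defined in $V[U]$. By Lemma 4.3, applied in $V[U]$, it is δ-presaturated.

Proposition 2.3 now gives part (2) for singular μ. This completes the proof of the Main Theorem. ∎
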